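\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fpu}{\F_p^\times}
\newcommand{\Ku}{K^\times}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ws}{\cW_{K,s}}
\newcommand{\res}[1]{\langle{#1}\rangle}

\title{Irrational Families of Weil Sums of Binomials Have Many Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of order $p^n$ with canonical additive character $\psi$, and let $s$ be coprime to $p^n-1$.
The Weil spectrum for $K$ and $s$ consists of the sums $\sum_{x\in K}\psi(x^s-ux)$ with $u\in K^\times$.
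By theorems of Katz and of Katz and Wong, a spectrum with at most four values is rational unless $|K|=5$.
We treat spectra with any number of values, bounding that number from below in terms of the degree $m>1$ of the number field they generate.
Over every finite field we obtain a linear bound that contains both earlier theorems.
When $n$ is a power of a prime $\ell\neq p$ and $p\geq m^{2m+2}$, we show that there are more than $2^{m-1}$ values.
If also $\ell>m$, the least possible number of values is exactly $\binom{2m-1}{m}+m$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a field with $q=p^n$ elements, where $p$ is prime.
We put $\zeta=\exp(2\pi i/p)$ and $\psi(x)=\zeta^{\Tr(x)}$, with $\Tr\colon K\to\Fp$ the absolute trace.
The letter $s$ stands for an \emph{invertible exponent}, meaning a positive integer coprime to $q-1$.
Our objects of study are the Weil sums
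\[
W^{K,s}_u=W_u=\sum_{x\in K}\psi(x^s-ux)\qquad(u\in K).
\]
They are real algebraic integers, and $W_0=0$.
The family $(W_u)_{u\in\Ku}$ is the \emph{Weil spectrum}, and
\[
\ws=\{W_u:u\in\Ku\}
\]
is its \emph{value set}.
The spectrum gives the crosscorrelation of a pair of maximal linear sequences and the Walsh transform of the permutation $x\mapsto x^s$.
Much of the literature on these subjects is a search for spectra with few values; see the survey \cite{Katz-2019}.

The field generated by the values is known.
The case $m=1$ of the following result is \cite[Theorem 4.2]{Helleseth}, and the general case is \cite[Lemma 5.3]{AKL}.

\begin{theorem}[Helleseth, 1976; Aubry--Katz--Langevin, 2015]\label{thm:degree}
The degree of $\Q(\ws)$ over $\Q$ is
\[
m=\frac{p-1}{\gcd(s-1,p-1)}.
\]
\end{theorem}

We keep this meaning of $m$, and call the spectrum \emph{irrational} if $m>1$.
Spectra with at most two values are rational by \cite[Theorem 4.1]{Helleseth}, and so are those with three values by \cite[Theorem 1.7]{Katz-2012}.
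In response to \cite[Problem 3.6]{Katz-Langevin}, Katz and Wong \cite{Katz-Wong} dealt with four values.

\begin{theorem}[Katz, 2012; Katz--Wong, 2024]\label{thm:KW}
An irrational Weil spectrum has at least five values, unless $K=\F_5$ and $s\equiv3\pmod4$.
\end{theorem}

This sequence of rationality theorems stops at four.
If $p\equiv1\pmod4$, $n$ is odd, and $q>5$, then $s=(q+1)/2$ gives five values that generate $\Q(\sqrt p)$; see \cite{Helleseth}.
The question that makes sense for any number of values is how large $m$ can be, or equivalently, how many values are needed to generate a field of degree $m$.

Our first answer applies to all finite fields.
One family of exponents behaves differently from the others, so we set
\[
m^*=\begin{cases}
m/2&\text{if $p\equiv1\pmod8$ and $s\equiv(p-3)/2\pmod{p-1}$,}\\
m&\text{otherwise.}
\end{cases}
\]
In the first case $m=(p-1)/2$.

\begin{theorem}\label{thm:all}
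Let $K$ be a finite field and $s$ an invertible exponent with $m>1$.
\begin{enumerate}
\item If $K=\Fp$ and $\gcd(s-1,p-1)=2$, then $\ws$ consists of two Galois orbits, and $|\ws|=m+m^*$.
\item In all other cases $\ws$ has at least three Galois orbits, and
\[
|\ws|\geq m+\max\left\{2,\frac{m^*}{\gcd(m^*,n)}\right\}+1.
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:KW} is an immediate consequence, and is not used in the proof.
Apart from the two special situations just described, there are at least $2m+1$ values whenever $n$ is coprime to $m$.

Our second answer shows that in prime power degree and large characteristic, the true rate of growth is exponential.

\begin{theorem}\label{thm:main}
Let $s$ be an invertible exponent over $K$ with $m>1$.
Suppose that $n=\ell^k$, where $k\geq0$ and $\ell$ is a prime other than $p$.
\begin{enumerate}
\item If $p\geq m^{2m+2}$, then $|\ws|>2^{m-1}$.
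\item If $p\geq m^{2m+2}$ and $\ell>m$, then
\[
|\ws|\geq\binom{2m-1}{m}+m.
\]
Equality holds for some invertible exponent congruent to $s$ modulo $p-1$, and it holds for $s$ itself when $n=1$.
\item If $\ell>m$, then $|\ws|\geq|\cW_{\Fp,s}|$, whatever the size of $p$.
Moreover, $|\ws|\geq\binom{m+r-1}{r}+m$ for each integer $r$ with $1\leq r\leq m$ and $m^{4r+2}\leq p$.
\end{enumerate}
\end{theorem}

Thus the five values in Theorem \ref{thm:KW} begin a sequence of exact minima
\[
5,\ 13,\ 39,\ 131,\ \ldots\qquad(m=2,3,4,5,\ldots).
\]
The two theorems can be combined.
An irrational spectrum with $v$ values has $m\leq v-2$ by Theorem \ref{thm:all}, so the condition $p\geq m^{2m+2}$ is met as soon as $p\geq v^{2v}$.
Outside finitely many characteristics, therefore, $m<1+\log_2v$ for the fields in Theorem \ref{thm:main}.
If also $v\leq12$ and $\ell\geq5$, then all the values lie in $\Q(\sqrt p)$.

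We have not been able to prove an exponential bound when $n$ has two distinct prime factors or is divisible by $p$.
Our methods also give no information about rational spectra.

We draw on earlier work in several places.
From \cite{AKL} we take a congruence between Weil sums over a field and over a subfield, together with the idea of lifting Fourier coefficients by the Davenport--Hasse relation.
The use of Gauss periods for exponents such as $(q+1)/2$ goes back to \cite{Helleseth}.
Our treatment of value sets with few orbits adapts the symmetrized power moments of \cite{Katz-Wong}.

Section \ref{sec:galois} decomposes the spectrum under the Galois action.
Section \ref{sec:val} uses valuations of Gauss sums to find a second long orbit, and Section \ref{sec:cyc} counts values for the exponents that attain our minimum.
Theorem \ref{thm:all} is proved in Section \ref{sec:few} and Theorem \ref{thm:main} in Section \ref{sec:pp}.

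\section{Galois action and power moments}\label{sec:galois}

From now on we assume that $m>1$, so that $p$ and $s$ are odd.
We write
\[
g=\frac{p-1}{m}=\gcd(s-1,p-1)\qquad\text{and}\qquad h=\frac{q-1}{m}.
\]
Both numbers are even, and in particular $2m\leq p-1$.
Let $\Lambda$ be the subgroup of order $m$ in $\Fpu$.
The symbol $\sum_{u\Lambda}$ indicates a sum over the $h$ cosets of $\Lambda$ in $\Ku$.
We fix an extension $v_p$ of the $p$-adic valuation to the algebraic numbers, with $v_p(p)=1$.

We begin with some standard identities.

\begin{lemma}\label{lem:moments}
Let $u,t_1,t_2,t_3\in\Ku$ and $x\in K$, and let $a$ run through $\Ku$.
\begin{enumerate}
\item We have $\sum_aW_a\psi(ax)=q\psi(x^s)$. In particular, $\sum_aW_a=q$.
\item The sum $\sum_aW_aW_{ua}$ is $q^2$ if $u=1$, and is $0$ otherwise.
\item The number $q^{-2}\sum_aW_{t_1a}W_{t_2a}W_{t_3a}$ is an integer not less than $-1$. It is nonnegative if two of the $t_i$ coincide.
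\end{enumerate}
\end{lemma}
\begin{proof}
The first part is Fourier inversion, and the second is \cite[Lemmas 2.1 and 5.6]{AKL}.
By \cite[Lemma 7.7.2]{Katz-2019}, the number in the third part is one less than the number of points of the projective plane over $K$ with $\sum_it_ix_i=\sum_ix_i^s=0$.
If $t_1=t_2$, say, then $(1:-1:0)$ is such a point.
\end{proof}

The automorphism $\zeta\mapsto\zeta^j$ of $\Q(\zeta)$ carries $W_u$ to $W_{j^{1-1/s}u}$, by \cite[Theorem 2.1(b)]{Katz-2012}.
The multipliers $j^{1-1/s}$ fill out $\Lambda$.
Hence the rule $\lambda\cdot W_u=W_{\lambda u}$ is a well-defined action of $\Lambda$ on $\ws$, and its orbits are the Galois orbits.
We call an orbit \emph{regular} if it has length $m$.
For a character $\theta$ of $\Lambda$, we define
\[
W^\theta_u=\sum_{\lambda\in\Lambda}\theta(\lambda)W_{\lambda u},
\qquad\text{so that}\qquad
W_{\lambda u}=\frac1m\sum_\theta\overline{\theta(\lambda)}\,W^\theta_u.
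\]

\begin{lemma}\label{lem:theta}
Let $\theta$ be a character of $\Lambda$ of order $d$.
\begin{enumerate}
\item The number $W^\theta_u$ depends only on $W_u$, and $W^\theta_{\lambda u}=\overline{\theta(\lambda)}W^\theta_u$ for $\lambda\in\Lambda$.
\item If $W^\theta_u\neq0$, then $d$ divides the length of the orbit of $W_u$.
\item We have $\sum_{u\Lambda}|W^\theta_u|^2=q^2$.
\end{enumerate}
In particular, $\ws$ contains a regular orbit.
\end{lemma}
\begin{proof}
Part (i) is clear.
It shows that $W^\theta_u$ vanishes unless $\theta$ is trivial on the stabilizer of $W_u$, which gives (ii).
Lemma \ref{lem:moments}(ii) yields $\sum_{u\in\Ku}|W^\theta_u|^2=mq^2$, which is (iii).
For the last claim, take $d=m$.
\end{proof}

When $\theta$ is trivial, we write $\Omega_u$ for $W^\theta_u$.
This is the symmetrized sum of \cite[Section 5.2]{Katz-Wong}.

\begin{lemma}\label{lem:omega}
The number $\Omega_u$ is a rational integer that depends only on the orbit of $W_u$, and $\Omega_u\geq-q/2$.
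Furthermore,
\[
\sum_{u\Lambda}\Omega_u=q,\qquad\sum_{u\Lambda}\Omega_u^2=q^2,\qquad\sum_{u\Lambda}\Omega_u^3\equiv0\pmod{q^2}.
\]
\end{lemma}
\begin{proof}
The trace of $W_u$ from $\Q(\zeta)$ to $\Q$ is $g\Omega_u$.
Each of the $q$ terms of $W_u$ has trace at least $-1$, and $g\geq2$.
The three moments come from Lemma \ref{lem:moments}, since $m$ is prime to $p$.
\end{proof}

\section{Valuations of Fourier coefficients}\label{sec:val}

For a character $\chi$ of $\Ku$, we put $\chi(W)=\sum_{u\in\Ku}W_u\chi(u)$ and $G(\chi)=\sum_{u\in\Ku}\psi(u)\chi(u)$.
If $\theta$ is the restriction of $\chi$ to $\Lambda$, then
\begin{equation}\label{eq:cosets}
\chi(W)=\sum_{u\Lambda}W^\theta_u\chi(u).
\end{equation}
If $\chi$ is nontrivial, summing over $u$ first gives
\begin{equation}\label{eq:gauss}
\chi(W)=\chi(-1)G(\chi)G(\chi^{-1/s}),
\end{equation}
and so $|\chi(W)|=q$.

We shall find two characters that agree on $\Lambda$ and whose Fourier coefficients have valuations far apart.
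This requires an elementary lemma.
Let $\res{j}$ be the least nonnegative residue of $j$ modulo $p-1$, and let $t$ be the inverse of $s$ modulo $p-1$.
Since $t-1\equiv-t(s-1)$, we may write $t\equiv1+gc\pmod{p-1}$ with $\gcd(c,m)=1$.
In particular, $tm\equiv m\pmod{p-1}$.

\begin{lemma}\label{lem:residue}
There is an integer $e$ with $0<e<m$ such that $m/\gcd(e,m)=m^*$ and $\res{te}>m$.
\end{lemma}
\begin{proof}
Unmarked congruences in this proof are modulo $p-1$.
If $m^*\neq m$, then $p-1=2m\geq16$ and $t\equiv s\equiv m-1$, and we take $e=2$.

Now let $m^*=m$, and let $E$ be the set of integers between $0$ and $m$ that are coprime to $m$.
Suppose that no $e\in E$ has $\res{te}>m$.
Then $e\mapsto\res{te}$ permutes $E$, and hence so does $e\mapsto\res{se}$.
Let $y$ be the largest element of $E$ with $y\leq m/2$, and choose $e\in E$ with $ce\equiv y\pmod m$.
Then $te\equiv e+gy$ and $e+gy<m+gm/2\leq p-1$, so that
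\begin{equation}\label{eq:small}
\res{te}=e+gy<m.
\end{equation}
As $g\geq2$, this is impossible for $m=2$, where $y=1$, and for odd $m$, where $y=(m-1)/2$.

If $4\mid m$, then $y=m/2-1$, and \eqref{eq:small} forces $g=2$ and $e=1$.
Thus $p\equiv1\pmod8$ and $s\equiv t\equiv m-1$, contrary to $m^*=m$.

We are left with $m\equiv2\pmod4$ and $m\geq6$, where $y=m/2-2$.
If $m=6$, then $e=1$ and $g\in\{2,4\}$.
The first choice gives $t\equiv3\pmod{12}$, which is not invertible, and the second gives $p=25$.
So $m\geq10$, and \eqref{eq:small} forces $g=2$ and $e\in\{1,3\}$.
Since $21$ is not prime, $m\geq14$.
If $e=1$, then $t\equiv m-3$.
If $e=3$, then $t(m-3)\equiv m-(m-1)=1$, and so $s\equiv m-3$.
Either way, $\res{(m-3)y}$ lies in $E$.
But $y$ is odd, so $(m-3)y\equiv m-3y=6-m/2$, whose least residue is $3m/2+6>m$.
\end{proof}

\begin{proposition}\label{prop:second}
At least two orbits in $\ws$ have length divisible by $d=m^*/\gcd(m^*,n)$.
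\end{proposition}
\begin{proof}
Let $\omega$ be the Teichm\"uller character of $\Fpu$ attached to $v_p$.
Stickelberger's theorem \cite[Chapter 1, Section 2]{Lang} says that $v_p(G(\omega^{-j}))=\res{j}/(p-1)$.
For $\res{j}\neq0$, formula \eqref{eq:gauss} over the prime field therefore gives
\[
v_p\bigl(\omega^{-j}(W^{\Fp,s})\bigr)=1+\frac{\res{j}-\res{tj}}{p-1}.
\]
Take $e$ from Lemma \ref{lem:residue}.
Then $\res{e-m}=e-m+p-1$, whereas $\res{t(e-m)}=\res{te}-m$.
So the valuation for $j=e-m$ exceeds that for $j=e$ by exactly $1$.

Let $\chi_1$ and $\chi_2$ be the compositions of $\omega^{-e}$ and $\omega^{-(e-m)}$ with the norm from $K$ to $\Fp$.
Both restrict on $\Lambda$ to the character $\theta=\omega^{-en}$, which has order $d$.
By the Davenport--Hasse relation \cite[Theorem 5.14]{LN}, composing with the norm replaces a Gauss sum $G$ by $(-1)^{n-1}G^n$.
It therefore raises the coefficient \eqref{eq:gauss} to the $n$th power, and $v_p(\chi_2(W))=v_p(\chi_1(W))+n$.
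Since $\overline{\chi_2(W)}=q^2/\chi_2(W)$, we obtain
\begin{equation}\label{eq:gap}
v_p\bigl(\chi_1(W)\overline{\chi_2(W)}\bigr)=n.
\end{equation}

There is a regular orbit by Lemma \ref{lem:theta}.
Suppose that no other orbit has length divisible by $d$.
Choose a value $A$ in the regular orbit, let $R=\{u\in\Ku:W_u=A\}$, and let $\alpha$ be the constant value of $W^\theta$ on $R$.
Each coset of $\Lambda$ on which $W^\theta$ is nonzero meets $R$, and no coset meets $R$ twice.
Thus Lemma \ref{lem:theta}(iii) and \eqref{eq:cosets} give
\[
|R|\,|\alpha|^2=q^2\qquad\text{and}\qquad\chi_i(W)=\alpha\sum_{u\in R}\chi_i(u).
\]
Hence $\chi_1(W)\overline{\chi_2(W)}$ is $q^2/|R|$ times an algebraic integer.
As $0<|R|<q$, its valuation exceeds $n$, which contradicts \eqref{eq:gap}.
\end{proof}

\section{Cyclotomic exponents}\label{sec:cyc}

We call $s$ \emph{cyclotomic over $K$} if $s\equiv1\pmod h$.
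Over the prime field, every exponent is cyclotomic.

\begin{lemma}\label{lem:exists}
If $\gcd(m,n)=1$, then $s$ is congruent modulo $p-1$ to an invertible exponent that is cyclotomic over $K$.
\end{lemma}
\begin{proof}
We have $h/g=(q-1)/(p-1)\equiv n\pmod m$.
So $h$ and $p-1$ have greatest common divisor $g$ and least common multiple $q-1$.
Since $s\equiv1\pmod g$, there is a positive $s'$ with $s'\equiv1\pmod h$ and $s'\equiv s\pmod{p-1}$.
It is coprime to $q-1$.
\end{proof}

In the rest of this section, $s$ is cyclotomic.
Then $\kappa(x)=x^{s-1}$ is a homomorphism from $\Ku$ to $\Lambda$, and it is already surjective on $\Fpu$.
Its kernel is the group of $m$th powers, which has order $h$ and contains $-1$.
We introduce the Gauss periods
\[
\eta_\mu=\sum_{\kappa(x)=\mu}\psi(x)\qquad(\mu\in\Lambda).
\]
Their sum is $-1$, and $\zeta\mapsto\zeta^j$ carries $\eta_\mu$ to $\eta_{\kappa(j)\mu}$.
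For $u\in\Ku$ and $\mu\in\Lambda$, let
\[
N_u(\mu)=\bigl|\{\lambda\in\Lambda\smallsetminus\{u\}:\lambda\kappa(\lambda-u)=\mu\}\bigr|.
\]
The values of $N_u$ add up to $m$ if $u\notin\Lambda$, and to $m-1$ if $u\in\Lambda$.

\begin{lemma}\label{lem:periods}
The periods are linearly independent over $\Q$, and
\[
W_u=\begin{cases}
\sum_\mu(N_u(\mu)-1)\eta_\mu&\text{if $u\notin\Lambda$,}\\
\sum_\mu(N_u(\mu)-1-h)\eta_\mu&\text{if $u\in\Lambda$.}
\end{cases}
\]
The coefficients add up to $0$ in the first case and to $-q$ in the second.
Moreover,
\[
|\ws|=m+\bigl|\{N_u:u\in\Ku\smallsetminus\Lambda\}\bigr|\leq m+\binom{2m-1}{m}.
\]
\end{lemma}
\begin{proof}
A rational relation $\sum_\mu a_\mu\eta_\mu=0$ has conjugates $\sum_\mu a_\mu\eta_{\nu\mu}=0$ for all $\nu\in\Lambda$.
Multiplying by $\theta(\nu)$ and summing gives $G(\theta\circ\kappa)\sum_\mu a_\mu\overline{\theta(\mu)}=0$ for every $\theta$.
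Gauss sums are nonzero, so all the $a_\mu$ vanish.

The formulas for $W_u$ follow from $\sum_\mu\eta_\mu=-1$ and
\[
W_u=1+\sum_{\lambda\in\Lambda}\ \sum_{\kappa(x)=\lambda}\psi((\lambda-u)x).
\]
For $\nu\in\Lambda$ we have $N_\nu(\nu^s\mu)=N_1(\mu)$, so the functions $N_\nu$ are the $m$ translates of $N_1$.
These are distinct, because the order of the stabilizer of $N_1$ divides both $m$ and the total $m-1$.
This proves the formula for $|\ws|$.
Finally, there are $\binom{2m-1}{m}$ ways to write $m$ as an ordered sum of $m$ nonnegative integers.
\end{proof}

Over a large prime field, many functions $N_u$ occur.

\begin{lemma}\label{lem:weil}
Let $K=\Fp$, and let $u$ run through $\Fpu\smallsetminus\Lambda$.
\begin{enumerate}
\item If $p\geq m^{2m+2}$, then every function from $\Lambda$ to the nonnegative integers with total $m$ occurs as some $N_u$.
\item If $1\leq r\leq m$ and $p\geq m^{4r+2}$, then at least $\binom{m+r-1}{r}$ distinct functions $N_u$ occur.
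\end{enumerate}
\end{lemma}
\begin{proof}
Consider the vector $\mathbf c(u)=(\lambda\kappa(\lambda-u))_{\lambda\in\Lambda}$ in the direct product $H$ of $m$ copies of $\Lambda$.
The function $N_u$ records this vector up to the order of its coordinates.
If $\Theta$ is a nontrivial character of $H$, then $\Theta(\mathbf c(u))$ is a fixed root of unity times $\varphi(f(u))$.
Here $\varphi$ is a character of $\Fpu$ of order $m$, and $f(X)=\prod_\lambda(X-\lambda)^{e_\lambda}$ with exponents $0\leq e_\lambda<m$ not all zero.

Since $f$ is not an $m$th power and has at most $m$ distinct roots, Weil's bound \cite[Theorem 5.41]{LN} gives $|\sum_{x\in\Fp}\varphi(f(x))|\leq(m-1)\sqrt p$.
At most $m$ nonzero terms have $x\in\Lambda\cup\{0\}$, and $p\geq m^2$, so
\[
\Bigl|\sum_u\Theta(\mathbf c(u))\Bigr|\leq m\sqrt p.
\]
Now take $M$ distinct characters $\Theta$ of $H$, where $p\geq m^2M^2$.
The Gram matrix of the functions $u\mapsto\Theta(\mathbf c(u))$ has diagonal entries $p-1-m$.
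The absolute values of the other entries in a row add up to at most
\[
(M-1)m\sqrt p\leq p-m\sqrt p<p-1-m.
\]
So the matrix is nonsingular, and the $M$ functions are linearly independent.

For (i), take all $m^m$ characters. Their independence forces $\mathbf c$ to be surjective.

For (ii), take the characters that are nontrivial on at most $r$ coordinates.
There are at most $(1+m(m-1))^r\leq m^{2r}$ of them.
Their orbits under permutation of the coordinates correspond to the multisets of at most $r$ nontrivial characters of $\Lambda$, so there are $\binom{m+r-1}{r}$ orbits.
Summing over each orbit gives that many linearly independent functions of $u$, each of which depends only on $N_u$.
\end{proof}

\section{Value sets with few orbits}\label{sec:few}

We return to arbitrary exponents with $m>1$.
The next two propositions rule out the smallest orbit structures.

\begin{proposition}[{\bf Two orbits}]\label{prop:two}
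If $\ws$ has at most two orbits, then $K=\Fp$ and $g=2$.
\end{proposition}

Assume that there are at most two orbits. The proof has three steps.

\begin{step}
The function $\Omega$ equals $q$ on one coset $b\Lambda$ and vanishes elsewhere.
\end{step}
\begin{proof}
Let $X$ and $Y$ be the values of $\Omega$, possibly equal.
Summing $(\Omega_u-X)(\Omega_u-Y)=0$ over the cosets gives $q^2-(X+Y)q+XYh=0$ by Lemma \ref{lem:omega}.
If $q$ divided neither $X$ nor $Y$, the last term would have smaller valuation than the others.
So we may assume that $q\mid X$, and if $X=0$, then $Y=q$.
Thus $\Omega$ takes a value of magnitude at least $q$.
The first two moments in Lemma \ref{lem:omega} now give the claim.
\end{proof}

\begin{step}
We may assume that $s$ is cyclotomic.
\end{step}
\begin{proof}
Compute $\sum_{u\in\Ku}\Omega_u\psi(ux)$ once from the previous step and once from Lemma \ref{lem:moments}(i).
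The result is
\[
\sum_{\lambda\in\Lambda}\zeta^{\lambda\Tr(bx)}=\sum_{\lambda\in\Lambda}\zeta^{\lambda\Tr(x^s)}\qquad(x\in K).
\]
Every rational relation among $1,\zeta,\ldots,\zeta^{p-1}$ has all its coefficients equal, so two equal sums of $m$ such roots have the same terms.
Hence $\Tr(x^s)^m=\Tr(bx)^m$ for all $x\in K$.

Let $J$ be the set of integers between $0$ and $q$ whose $p$-ary digits add up to $m$.
Since $m<p$, the monomials that occur in $\Tr(x)^m$ are precisely the $x^j$ with $j\in J$.
Distinct characters of $\Ku$ are linearly independent, so multiplication by $s$ permutes $J$ modulo $q-1$.

Call $j\in J$ a \emph{vertex} if $j'+j''\equiv2j\pmod{q-1}$ with $j',j''\in J$ forces $j'=j''=j$.
Multiplication by $s$ permutes the vertices.
As $2m\leq p-1$, a sum of two elements of $J$ involves no carries and lies in $[1,q-1]$, so the congruence is an equality of digit vectors.
It follows that each $mp^i$ is a vertex.
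An element with two nonzero digits is not a vertex, since we can move one unit between those digits in either direction.

Therefore $ms\equiv mp^i\pmod{q-1}$ for some $i$ with $0\leq i<n$.
Replacing $s$ by $p^{n-i}s$ changes neither $m$ nor any $W_u$, and it makes $s\equiv1\pmod h$.
\end{proof}

\begin{step}
We have $h=2$, and so $K=\Fp$ and $g=2$.
\end{step}
\begin{proof}
Conjugation permutes the periods, so it preserves the coefficient sums in Lemma \ref{lem:periods}.
The values $W_u$ with $u\in\Lambda$ thus form one orbit, and those with $u\notin\Lambda$ must form the other.
So the functions $N_u$ with $u\notin\Lambda$ are translates of one another.
They have total $m$, so translation does not change
\[
\prod_{\mu\in\Lambda}\mu^{N_u(\mu)}=\kappa(1-u^m)\prod_{\lambda\in\Lambda}\lambda.
\]
Let $\Gamma=\ker\kappa$.
We have shown that the elements $1-x$ with $x\in\Gamma\smallsetminus\{1\}$ lie in a single coset of $\Gamma$, so $(1-x)^h$ is a constant $\beta$.
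(Subgroups with this property are studied in \cite{Shkredov}, and the argument that follows is in the spirit of \cite{Hanson-Petridis}.)

Because $h$ is even, the polynomial $(1-X)^h-X^h+1-\beta$ has degree less than $h$.
It vanishes on $\Gamma\smallsetminus\{1\}$, so it is a scalar multiple of $1+X+\cdots+X^{h-1}$.
If $h>2$, comparing the coefficients of $X$ and $X^2$ gives $-h\equiv\binom h2\pmod p$, that is, $p\mid h(h+1)$.
Since $mh\equiv-1\pmod p$, this makes $m\equiv1\pmod p$, contrary to $1<m<p$.
So $h=2$, and the rest follows from $h=g(q-1)/(p-1)$.
\end{proof}

For $m=2$, the next result is \cite[Proposition 6.5]{Katz-Wong}.
We follow the broad lines of that proof, which also finds a zero value and then bounds triple correlations from below.

\begin{proposition}[{\bf A regular orbit and two fixed values}]\label{prop:three}
The set $\ws$ is never the union of a regular orbit and two rational integers.
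\end{proposition}

Suppose that it is, and call the rational values $A$ and $B$.
Let $T$ be the sum of the regular orbit, and let $S$ be the set of $u$ for which $W_u$ lies in that orbit.
Then $S$ is a union of, say, $N$ cosets of $\Lambda$, and the values of $\Omega$ are $mA$, $mB$, and $T$.
The first moment of $\Omega$ gives $NT\equiv q\pmod m$, so $m\nmid T$.
Thus $T\neq0$, and the three values are distinct.
At least two of them are nonzero, so the second moment shows that each has magnitude less than $q$.

\setcounter{step}{0}
\begin{step}
We may assume that $A=0$.
\end{step}
\begin{proof}
Suppose that the values $x<y<z$ of $\Omega$ are all nonzero, so that their valuations are less than $n$.
Summing $(\Omega_u-x)(\Omega_u-y)(\Omega_u-z)=0$ over the cosets shows that $q^2$ divides $(xy+yz+zx)q-xyzh$.
This number has the same valuation as $xyz$, so $v_p(xyz)\geq2n$.
Hence $p$ divides each value, and $pq$ divides the product of any two.

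Note that $ph\geq2p(q-1)/(p-1)\geq2q$.
Since $\sum_{u\Lambda}\Omega_u=q$, the values can be neither all positive nor all negative.
So two consecutive values satisfy $x'<0<y'$, and then
\[
0\leq\sum_{u\Lambda}(\Omega_u-x')(\Omega_u-y')=q^2-(x'+y')q+x'y'h<2q^2-pqh\leq0.
\]
This contradiction shows that $AB=0$.
\end{proof}

Put $Y=mB$ and $C=q^2/N$, and let $1_S$ be the indicator function of $S$.
We now have $\Omega^2=Y\Omega+T(T-Y)1_S$, and summing over the cosets gives
\begin{equation}\label{eq:quad}
NT(T-Y)=q(q-Y).
\end{equation}
For a function $F$ on $\Ku$, define
\[
F^\sharp(u)=q^{-2}\sum_{a\in\Ku}F(a)W_{ua}.
\]
By Lemma \ref{lem:moments}, we have $\sum F^\sharp=q^{-1}\sum F$ and $\sum|F^\sharp|^2=q^{-2}\sum|F|^2$, and each $(W^\theta)^\sharp$ vanishes outside $\Lambda$.
Fix $\nu\in\Lambda$ with $\nu\neq1$, and set
\[
U=(a\mapsto W_aW_{\nu a})^\sharp,\qquad V=(a\mapsto W_a^2)^\sharp,\qquad Z=\frac Cm\,(1_S)^\sharp.
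\]
The same lemma shows that $U$ and $V$ are integer-valued, with $U\geq-1$, $U(1)\geq0$, $\sum U=0$, and $V\geq0$.
The function $Z$ is constant on the cosets of $\Lambda$.

\begin{step}
Outside $\Lambda$ we have $U=-BZ/q$ and $V=(1-B/q)Z$, and the values of $Z$ are nonnegative integers.
Moreover,
\begin{equation}\label{eq:Z}
\sum_{u\notin\Lambda}Z(u)=q-T>0\qquad\text{and}\qquad\sum_{u\notin\Lambda}Z(u)^2=\frac{C-T^2}{m}.
\end{equation}
\end{step}
\begin{proof}
For nontrivial $\theta$, Lemma \ref{lem:theta} shows that $W^\theta$ is supported on $S$ and has constant magnitude there.
Hence $W^\theta W^{\overline\theta}=|W^\theta|^2=C\,1_S$.
If $\theta\theta'$ is nontrivial, then $W^\theta W^{\theta'}$ and $W^{\theta\theta'}$ are both supported on $S$, depend only on $W_u$, and transform in the same way under $\Lambda$.
So the first is a constant multiple of the second.

Expanding $W_aW_{\lambda a}$ in terms of the $W^\theta_a$, we therefore find that outside $\Lambda$,
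\[
m^2(a\mapsto W_aW_{\lambda a})^\sharp=(\Omega^2)^\sharp+mZ\sum_{\theta\neq1}\theta(\lambda)\qquad(\lambda\in\Lambda).
\]
The last sum is $m-1$ for $\lambda=1$ and $-1$ for $\lambda=\nu$.
By \eqref{eq:quad}, we also have $(\Omega^2)^\sharp=(1-Y/q)mZ$ outside $\Lambda$.
This gives the formulas for $U$ and $V$.
They show that $Z=V-U$ is integral there, and that it is nonnegative because $B<q$.

Finally, $|S|=mN$ gives $\sum Z=q$ and $\sum Z^2=C/m$, while $\sum_{a\in S}W_a=NT$ gives $Z=T/m$ on $\Lambda$.
Subtracting the terms in $\Lambda$ yields \eqref{eq:Z}.
\end{proof}

\begin{step}
We have $B>0$.
\end{step}
\begin{proof}
If $B<0$, then $\sum_{u\notin\Lambda}U(u)$ is positive by the previous step.
It is a multiple of $m$, since $U$ is constant on the cosets other than $\Lambda$.
But it equals $-\sum_{u\in\Lambda}U(u)$, which is at most $m-1$.
\end{proof}

\begin{step}
We reach a contradiction.
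\end{step}
\begin{proof}
Outside $\Lambda$ we now have $-1\leq U\leq0$, so $Z$ takes only the values $0$ and $q/B$ there.
The second value occurs by \eqref{eq:Z}, so $B=p^i$ and $q/B=p^j$, with $j\geq1$.
Comparing the two sums in \eqref{eq:Z} gives $C-T^2=mq(q-T)/B$.
On the other hand, \eqref{eq:quad} gives
\[
C-T^2=\frac{qT(T-Y)}{q-Y}-T^2=-\frac{TY(q-T)}{q-Y}.
\]
Hence $-TB^2=q(q-Y)$, that is, $T=-p^j(p^j-m)$.
Using \eqref{eq:quad} again, we obtain $N(Y-T)=B^2$, so that
\[
Y-T=mp^i+p^j(p^j-m)
\]
is a power of $p$.
The two summands are positive and have valuations $i$ and $j$, so this is possible only if $i=j$.
But then $T=-q+m\sqrt q$ with $m<p/2\leq\sqrt q/2$.
Thus $T<-q/2$, contrary to Lemma \ref{lem:omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemma \ref{lem:theta} and Proposition \ref{prop:second}, the value set contains a regular orbit and another orbit whose length is divisible by $d=m^*/\gcd(m^*,n)$.

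In case (ii), Proposition \ref{prop:two} supplies a third orbit, so $|\ws|\geq m+d+1$.
Proposition \ref{prop:three} excludes $|\ws|=m+2$, and the stated bound follows.

In case (i), $\Lambda$ is the group of squares in $\Fpu$, so there are exactly two orbits.
Here $d=m^*$, so $m+m^*\leq|\ws|\leq2m$, and we are done if $m^*=m$.

Otherwise $1/s\equiv m-1\pmod{p-1}$.
Let $\varepsilon$ be the quadratic character of $\Fpu$.
Take any character $\theta$ of $\Lambda$ with $\theta(-1)=-1$, and let $\chi$ and $\chi\varepsilon$ be its two extensions to $\Fpu$.
Both have $m$th power $\varepsilon$, so \eqref{eq:gauss} gives
\[
\chi(W)=-G(\chi)G(\chi\varepsilon)=(\chi\varepsilon)(W).
\]
By \eqref{eq:cosets}, this means that $W^\theta_u=0$ for nonsquares $u$.
As this holds for every such $\theta$, we have $W_u=W_{-u}$ for nonsquares $u$.
The orbit of these values thus has length at most $m/2$, and $|\ws|=m+m^*$.
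\end{proof}

\section{Value sets in prime power degree}\label{sec:pp}

In this section $n$ is a power of a prime $\ell\neq p$, and congruences are taken in $\Z[\zeta]$.
An exponent over $K$ is usually not cyclotomic, and then we have no formula for its spectrum.
Modulo $\ell$, however, that spectrum contains the spectrum over the prime field.
The following lemma is a case of \cite[Lemma 3.3]{AKL}; we include its short proof.

\begin{lemma}\label{lem:descent}
Every element of $\cW_{\Fp,s}$ is congruent modulo $\ell$ to an element of $\ws$.
\end{lemma}
\begin{proof}
For $u\in\Fpu$, the term $\psi(x^s-ux)$ is unchanged by $x\mapsto x^p$.
The orbits of this map outside $\Fp$ have length divisible by $\ell$.
Hence
\[
W^{K,s}_u\equiv\sum_{x\in\Fp}\zeta^{n(x^s-ux)}=W^{\Fp,s}_{n^{1-1/s}u}\pmod\ell,
\]
and $n^{1-1/s}u$ runs through $\Fpu$ as $u$ does.
\end{proof}

It remains to see how much is lost in reducing the prime field spectrum modulo $\ell$.
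In what follows, the functions $N_u$ are those of Section \ref{sec:cyc} for the field $\Fp$.

\begin{lemma}\label{lem:reduce}
Let $u,u'\in\Fpu$ with $W^{\Fp,s}_u\equiv W^{\Fp,s}_{u'}\pmod\ell$.
Then $\Lambda$ contains both or neither of $u$ and $u'$, and $N_u\equiv N_{u'}\pmod\ell$.
If $\ell>m$, the two Weil sums are equal.
\end{lemma}
\begin{proof}
The periods over $\Fp$ are sums over disjoint subsets of the $\Z$-basis $\zeta,\ldots,\zeta^{p-1}$ of $\Z[\zeta]$.
So the two Weil sums have congruent coefficients in Lemma \ref{lem:periods}.
The possible coefficient sums $0$ and $-p$ are incongruent modulo $\ell$, which gives the first claim and then the second.
The last claim holds because $N_u$ and $N_{u'}$ take values in $\{0,1,\ldots,m\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:descent}, $|\ws|$ is at least the number of residue classes modulo $\ell$ that meet $\cW_{\Fp,s}$.

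For (i), consider the $2^{m-1}$ functions on $\Lambda$ that have total $m$ and take values in $\{0,1\}$ away from the identity.
They are nonnegative and pairwise incongruent modulo $\ell$.
Each occurs as some $N_u$ with $u\notin\Lambda$, by Lemma \ref{lem:weil}(i).
By Lemma \ref{lem:reduce}, they give $2^{m-1}$ residue classes, and $u=1$ gives one more.

Now let $\ell>m$.
Lemma \ref{lem:reduce} shows that distinct elements of $\cW_{\Fp,s}$ are incongruent, so $|\ws|\geq|\cW_{\Fp,s}|$.
The lower bounds in (ii) and (iii) then follow from Lemmas \ref{lem:periods} and \ref{lem:weil}.

Finally, $\ell>m$ makes $n$ coprime to $m$.
So Lemma \ref{lem:exists} provides a cyclotomic exponent congruent to $s$ modulo $p-1$, and $s$ itself is cyclotomic if $n=1$.
For such an exponent, the upper bound of Lemma \ref{lem:periods} equals the lower bound in (ii).
\end{proof}

\end{document}
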